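\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Dw}{D^\omega}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tr}{_{\mathrm{tr}}}
\newcommand{\KH}{\mathit{KH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
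\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Reconstruction without tensor product]{Verdier quotients and point-free reconstruction of varieties without tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth projective variety of dimension at least three is determined, up to isomorphism in codimension one, by any single Verdier quotient of its derived category that kills the subvarieties of codimension at least two and no divisor. The kernel need not be a tensor ideal, and nothing is assumed about the canonical bundle. The kernel is recovered too, up to a line bundle. Next we show that a complex curve is determined by any non-zero Verdier quotient of its derived category. Surfaces are a true exception: the quotients above determine the transcendental lattice, and two K3 surfaces have one in common if and only if they are derived equivalent.
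\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The classification theorems of Hopkins, Neeman~\cite{Neeman} and Thomason~\cite{Thomason} identify the quasi-compact open subsets of a coherent scheme $X$ with certain Verdier quotients of its category $\Dw(X)$ of perfect complexes, namely the quotients by finitely generated tensor ideals. Balmer~\cite{Balmer} and Buan, Krause and Solberg~\cite{BKS} deduced that $X$ can be recovered from $\Dw(X)$ with its tensor product. Kock and Pitsch~\cite{KP} showed that points can be left out of this process: one needs the frame of tensor ideals, and the endomorphisms of the unit in the associated localizations.

When $X$ is projective, most thick subcategories are not ideals, and the corresponding quotients inherit no tensor product. One may regard them as noncommutative open parts of $X$ (compare Matsui~\cite{Matsui}), and ask how much each of them remembers. There is reason to expect little. The whole triangulated category $\Dw(X)$ does not determine $X$, even birationally, and the theorem of Bondal and Orlov~\cite{BO} relies on the Serre functor, on skyscraper sheaves, and on positivity of the canonical bundle. The quotients studied here have lost their skyscraper sheaves and have infinite-dimensional morphism spaces. Nevertheless each one of them determines the variety in codimension one.

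Throughout, a variety is smooth, projective, connected and of positive dimension over an algebraically closed field $k$. Equivalences are exact and $k$-linear. Call a thick subcategory $\T\subset \Dw(X)$ \emph{divisorial} if it contains the structure sheaf of an integral closed subscheme $Z\neq X$ exactly when $Z$ has codimension at least two. The smallest example is the ideal $\cN$ of complexes supported in codimension at least two, and no other example is an ideal. One may for instance adjoin to $\cN$ a single simple vector bundle, or any set of slope stable sheaves of a fixed slope. Our main result is the following (Theorem~\ref{thm main}).

\begin{theorem*}
Let $\T\subset\Dw(X)$ and $\T'\subset\Dw(Y)$ be divisorial, with $\dim X\geq 3$. Then the triangulated categories $\Dw(X)/\T$ and $\Dw(Y)/\T'$ are equivalent if and only if there is an isomorphism in codimension one between $X$ and $Y$ which carries $\T$ to $\T'$, up to tensoring with a line bundle.
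\end{theorem*}

The closest earlier result is the case $\T=\cN$, due to Meinhardt and Partsch~\cite{MP}; see Calabrese and Pirisi~\cite{CP} for abelian analogues. In that case objects of the quotient still have supports. In every other case the quotient is $\Dw(\Lambda)$ for an ordinary $k$-algebra $\Lambda$ with no non-zero finite-dimensional modules (Proposition~\ref{prop tilting}), and the support of a complex is no longer an invariant of its isomorphism class.

The idea of the proof is that points reappear after extension of scalars. The generic point of $X$, viewed as a rational point over $K=k(X)$, gives a module $M$ over $\Lambda\otimes K$ such that $\Ext^i(M,\Lambda\otimes K)$ vanishes for $i\neq\dim X-1$. The key step (Proposition~\ref{prop torsion}) is that vanishing for $i\leq 1$ forces a module to be represented by a torsion complex, whichever variety is used to present $\Lambda$. A dimension count then shows that this torsion complex is a point. As in \cite{BO}, the comparison of point objects yields the map between the varieties.

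In lower dimensions this argument is not available, and in Section~\ref{sec low} we use $K$-theory and Hodge theory over $\mathbb C$. For curves no condition on the kernel is needed (Theorem~\ref{thm curves}):

\begin{theorem*}
Two complex curves whose derived categories have a common non-zero Verdier quotient are isomorphic.
\end{theorem*}

For surfaces the main theorem is false, and we find its replacement (Theorems~\ref{thm lattice} and~\ref{thm K3}):

\begin{theorem*}
The quotient of the derived category of a complex surface by a divisorial subcategory determines the transcendental lattice with its Hodge structure. Two K3 surfaces have such a quotient in common if and only if they are derived equivalent.
\end{theorem*}

For whole derived categories and semi-orthogonal components, Hodge-theoretic results of this kind are due to Mukai and Orlov~\cite{Orlov}, Bernardara~\cite{Bernardara}, and Bernardara and Tabuada~\cite{BT}. Our description of divisorial subcategories follows the one given for curves by Elagin and Lunts~\cite{EL}. The algebras $\Lambda$ are relatives of the universal localizations and perpendicular categories of \cite{Schofield,GL}.

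We end by noting the limits of these results. In dimension at least two we do not treat arbitrary thick subcategories, and some hypothesis is necessary: every variety with an exceptional object has $\Dw(k)$ as a quotient. For surfaces of general type we do not know whether a divisorial quotient determines the surface.

\section{Preliminaries}

\subsection{Sheaves in codimension one}

Let $X$ be a variety. An open subset of $X$ is \emph{big} if its complement has codimension at least two. Let $\cH$ be the quotient of the category of coherent sheaves by those that vanish on a big open subset, and put $\cD=\Dw(X)/\cN$. We use the following facts from \cite{MP}. One has $\cD\simeq D^b(\cH)$, and morphisms in $\cD$ are the colimit of the morphisms over the big open subsets. The noetherian abelian category $\cH$ is hereditary, that is, $\Ext^i_\cH=0$ for $i\geq2$. In particular each object of $\cD$ is the sum of its shifted cohomology objects.

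Every object of $\cH$ is the sum of a torsion-free object and a torsion object. Indeed, on a suitable big open subset the torsion has affine support and the quotient by it is locally free. Torsion-free objects are represented by reflexive sheaves, so the morphism spaces between them are finite-dimensional. Torsion objects are sums of objects $\cO_\xi/\mathfrak m_\xi^r$, with $\xi$ of codimension one.

\begin{lemma}\label{lem ext}
Suppose $\dim X\geq2$. If $F,G\in\cH$ are non-zero and $G$ is torsion-free, then $\Ext^1_\cH(F,G)\neq0$.
\end{lemma}

\begin{proof}
By heredity we may replace $F$ by a subobject and $G$ by a quotient. So we may assume that $G$ is a line bundle, and that $F$ is either a line bundle or $\cO_D$ for a prime divisor $D$. In the second case $G(D)$ is a non-split extension.

In the first case put $L=F^\vee\otimes G$. Choose sections $s,t$ of a very ample $\cO(1)$ whose common zero locus $Z$ has codimension two, a generic point $z$ of $Z$, and for $a\gg0$ a section $u$ of $L(2a)$ not vanishing at $z$. The \v Cech cocycle $u/(st)^a$ defines a class in $H^1(X\setminus Z,L)$ which is non-zero on the punctured spectrum of $\cO_{X,z}$. This punctured spectrum lies in every big open subset.
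\end{proof}

\subsection{Divisorial subcategories}\label{subsec div}

\begin{definition}
A thick subcategory $\T\subset\Dw(X)$ is \emph{divisorial} if it contains $\cN$ and contains $\cO_D$ for no prime divisor $D$. We then call $\cQ=\Dw(X)/\T$ a \emph{divisorial quotient}.
\end{definition}

By d\'evissage this agrees with the definition in the Introduction. Put $\cW=(\T/\cN)\cap\cH$. Since $\cH$ is hereditary, $\cW$ is closed under kernels, cokernels and extensions, and $\T/\cN$ consists of the finite sums of shifts of objects of $\cW$ (cf.~\cite{Bruning}).

The objects of $\cW$ are torsion-free. Otherwise $\cW$ would contain some $\cO_\xi/\mathfrak m_\xi^r$, and hence the cokernel $\cO_\xi/\mathfrak m_\xi$ of one of its endomorphisms. Additivity of the rank now shows that $\cW$ is a category of finite length. Its simple objects satisfy
\begin{equation}\label{eq brick}
\End(S)=k,\qquad \Hom(S,S')=0\quad\text{for } S\not\simeq S'.
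\end{equation}

Conversely, take a set of objects in an abelian category whose endomorphism rings are division rings and which have no non-zero morphisms to one another. By a lemma of Ringel~\cite[1.2]{Ringel}, the objects filtered by them form a subcategory closed under kernels, cokernels and extensions, with the given objects as its simples. Thus divisorial subcategories correspond to sets of isomorphism classes of reflexive sheaves satisfying \eqref{eq brick}.

The derived duals $E^\vee$ of the objects of $\T$ form another divisorial subcategory, with simple objects $S^\vee$. We denote its quotient by $\cQ^\vee$.

\subsection{Extension of scalars}\label{subsec scalars}

Let $K$ be a field containing $k$. Call a point of $X_K$, or an element of $X(K)$, \emph{good} if its image in $X$ has codimension at most one. Generizations of good points are good. Write $\cN_K\subset\T_K$ for the thick subcategories of $\Dw(X_K)$ generated by the pullbacks of $\cN$ and $\T$. The first consists of the complexes vanishing on $U_K$ for some big $U\subset X$, or equivalently at all good points.

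Let $\cH_K$ be the category of coherent sheaves on $X_K$ modulo those vanishing at all good points. It is noetherian, but in general not hereditary. We have $\cD_K:=\Dw(X_K)/\cN_K\simeq D^b(\cH_K)$ by \cite[Theorem 3.2]{Miyachi}. Flat base change over big open subsets gives
\[
\Hom_{\cD_K}(F_K,G_K)=\Hom_\cD(F,G)\otimes_k K\qquad (F,G\in\cD).
\]

Let $\cW_K\subset\cH_K$ consist of the objects filtered by the $S_K$, for $S$ simple in $\cW$. They are locally free at all good points. By Ringel's lemma $\cW_K$ is closed under kernels, cokernels and extensions, and the $S_K$ are its simple objects. By the displayed formula, $\Ext^i$ vanishes between objects of $\cW_K$ for $i\geq2$. Hence $\T_K/\cN_K$ again consists of the finite sums $\bigoplus_j W_j[j]$ with $W_j\in\cW_K$. In particular,
\begin{equation}\label{eq torsion}
\text{an object of $\T_K$ whose support is not all of $X_K$ lies in $\cN_K$.}
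\end{equation}

\begin{lemma}\label{lem idem}
The category $\cQ_K=\Dw(X_K)/\T_K$ is idempotent complete.
\end{lemma}

\begin{proof}
Both $\cD_K$ and $\T_K/\cN_K$ have bounded t-structures, so they are idempotent complete, and $K_{-1}(\T_K/\cN_K)=0$ by \cite[Theorem 1.1]{AGH}. By the localization sequence, $K_0(\cD_K)$ surjects onto the $K_0$ of the idempotent completion of $\cQ_K$. A dense triangulated subcategory is determined by its image in $K_0$, by \cite[Theorem 2.1]{Thomason}.
\end{proof}

\section{The algebra of a divisorial quotient}\label{sec algebra}

In this section $\T$ is a divisorial subcategory different from $\cN$, and $n=\dim X\geq1$. We fix a simple object $S$ of $\cW$, of rank $r$, and an ample prime divisor $H$. Recall that a morphism becomes zero in a Verdier quotient exactly when it factors through an object of the kernel.

\subsection{Tilting objects}

Call $G\in\cH$ \emph{reduced} if $\Hom(W,G)=0$ for all $W\in\cW$. Reduced objects are torsion-free, since $S$ maps non-trivially to every non-zero torsion object. Let $\cP$ be the class of reduced objects that embed in an object of $\cW$. It contains all proper subobjects of $S$, such as $S(-jH)$ for $j\geq1$.

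\begin{lemma}\label{lem roof}
Let $G$ be reduced and $E\in\cD_K$. Every morphism $E\to G_K$ in $\cQ_K$ is represented by a morphism $E\to G'$ in $\cD_K$, where $G_K\subset G'$ in $\cH_K$ and $G'/G_K\in\cW_K$.
\end{lemma}

\begin{proof}
Take a roof $E\to B\leftarrow G_K$, in which $B$ is the fibre of a morphism $\bigoplus W_j[j]\to G_K[1]$. We have $\Ext^i(W,G_K)=0$ for $W\in\cW_K$ and $i\neq1$, so only the component $j=0$ can be non-zero. Hence $B$ is the sum of an extension $G'$ of $W_0$ by $G_K$ and an object of $\T_K/\cN_K$. Project onto $G'$.
\end{proof}

\begin{lemma}\label{lem reduced}
Every object of $\cQ$ is isomorphic to a finite sum of shifts of reduced objects.
\end{lemma}

\begin{proof}
It suffices to treat $F\in\cH$. Choose $u:W\to F$ with $W\in\cW$ and with the largest possible image. After dividing $W$ by its largest subobject from $\cW$ contained in $\ker u$, the kernel is reduced.

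A morphism $W'\to\coker u$ with $W'\in\cW$ gives by pullback an extension of $W'$ by $\im u$. By heredity it lifts to an extension $W''\in\cW$ of $W'$ by $W$. The image of $W''\to F$ lies in $\im u$, so $W'\to\coker u$ is zero. Thus $\coker u$ is reduced too. Finally, $F\simeq\coker u\oplus(\ker u)[1]$ in $\cQ$.
\end{proof}

\begin{lemma}\label{lem proj}
Let $G$ be reduced and $F\in\cH$.
\begin{enumerate}
\item[i)] If $F\in\cP$, then $\Hom_\cQ(F,G[i])=0$ for $i\neq0$.
\item[ii)] If $n\geq2$, $G\neq0$, and $F$ embeds in no object of $\cW$, then $\Hom_\cQ(F,G[1])\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Lemma~\ref{lem roof} a morphism is represented by a class in some $\Ext^i_\cH(F,G')$, and only $i=1$ needs attention. If $F\subset W\in\cW$, the class extends to $W$ by heredity, so it vanishes in $\cQ$.

ii) Let $F_0$ be the intersection of the kernels of all morphisms from $F$ to objects of $\cW$. As these objects are torsion-free, $F_0$ is itself such a kernel, namely one of minimal rank. So $F_0\neq0$. By Lemma~\ref{lem ext} and heredity there is $e\in\Ext^1(F,G)$ with non-zero restriction to $F_0$. Suppose that $e$ factors through $\bigoplus W_j[j]$. Since $G$ is reduced, $e$ then factors through $W_0$, so it vanishes on $F_0$, a contradiction.
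\end{proof}

An object $P$ of $\cQ$ is \emph{tilting} if it generates $\cQ$ as a thick subcategory and $\Hom_\cQ(P,P[i])=0$ for $i\neq0$. The dg quotient \cite{Drinfeld} enhancing $\cQ$ is then equivalent to $\Dw(\Lambda)$, where $\Lambda=\End_\cQ(P)$.

\begin{proposition}\label{prop tilting}
The object $S(-H)\in\cP$ is tilting. If $P\in\cP$ is any tilting object, then every object of $\cP$ is a summand in $\cQ$ of a finite sum of copies of $P$. If $n\geq2$, every tilting object of $\cQ$ is isomorphic to a shift of an object of $\cP$.
\end{proposition}

\begin{proof}
In $\cH$ we have $S/S(-H)\simeq\cO_H^{\oplus r}$. So the thick subcategory generated by $\T$ and $S(-H)$ contains all complexes supported on $H$. It also contains $S$, which has full support and therefore generates the perfect complexes on the affine scheme $X\setminus H$, by the Hopkins--Neeman theorem \cite{Neeman}. Together with Lemma~\ref{lem proj}~i), this proves the first claim.

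By the same lemma, an object of $\cP$ corresponds to a perfect complex $M$ over $\Lambda=\End_\cQ(P)$ which is a module and has $\Ext^i_\Lambda(M,\Lambda)=0$ for $i>0$. Such a module is finitely generated projective. This is the second claim.

For the third, write a tilting object as $\bigoplus G_i[i]$ with $G_i$ reduced. By Lemma~\ref{lem proj}~ii) each $G_i$ lies in $\cP$. To see that only one of them is non-zero, it is enough to prove $\Hom_\cQ(G,G')\neq0$ for non-zero $G,G'\in\cP$. Embed $G$ in $W\in\cW$. The quotient $W/G$ embeds in no object of $\cW$, since otherwise $G$ would belong to $\cW$. Hence
\[
\Hom_\cQ(G,G')=\Hom_\cQ(W/G,G'[1])\neq0.\qedhere
\]
\end{proof}

From now on fix a tilting object $P\in\cP$, put $\Lambda=\End_\cQ(P)$, and let $q:\Dw(X)\to\Dw(\Lambda)$ be the dg quotient functor with $q(P)=\Lambda$. For each commutative $k$-algebra $R$ it induces
\[
q_R:\Dw(X_R)\longrightarrow\Dw(\Lambda_R),\qquad\Lambda_R=\Lambda\otimes_kR,
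\]
compatibly with change of $R$. Dg quotients commute with tensor products \cite[1.6.3]{Drinfeld}. So for a field $K$, by Lemma~\ref{lem idem}, $q_K$ identifies $\cQ_K$ with $\Dw(\Lambda_K)$.

If $n\geq2$, then $\Lambda$ has no non-zero finite-dimensional modules. Indeed such a module gives a cohomological functor of finite type on $\Dw(X)$. By \cite{BvdB} this functor is represented by a perfect complex, which is orthogonal to all skyscraper sheaves and hence zero.

We shall use duality through the following isomorphisms in $\cQ^\vee$:
\begin{equation}\label{eq dual}
S(-H)^\vee=S^\vee(H)\simeq\cO_H^{\oplus r}\simeq S^\vee(-H)[1].
\end{equation}

\subsection{Points}

\begin{lemma}\label{lem points}
Let $C,C'$ be sheaves of finite length on $X_K$, supported at good points. Then:
\begin{enumerate}
\item[i)] $\Hom_{\cQ_K}(C,P_K[i])=0$ for $i\neq n$;
\item[ii)] $\Hom_{\cQ_K}(P_K,C[i])=0$ for $i\neq-1$;
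\item[iii)] if $n\geq2$, the map $\Hom(C,C')\to\Hom_{\cQ_K}(C,C')$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $C$ is orthogonal to $\cN_K$ on both sides, so morphisms to and from $C$ in $\cD_K$ can be computed on $X_K$. If $G$ is locally free at all good points, then $\Ext^i(C,G)=0$ for $i\neq n$, and $\Ext^i(G,C)=0$ for $i\neq0$. Thus i) follows from Lemma~\ref{lem roof}.

For ii) we may take $P=S(-H)$, by Proposition~\ref{prop tilting}. We have $C^\vee=C''[-n]$ with $C''$ of finite length. By \eqref{eq dual},
\[
\Hom_{\cQ_K}(P_K,C[i])=\Hom_{\cQ^\vee_K}\big(C'',S^\vee(-H)_K[n+i+1]\big),
\]
and we apply i) to $\cQ^\vee$.

For iii), a morphism $\bigoplus W_j[j]\to C'[1]$ vanishes on all components with $j\neq1$. So in the colimit computing $\Hom_{\cQ_K}(C,C')$ it suffices to use the denominators $C'\to B$, where $B$ is the cone of a morphism $W\to C'$ with $W\in\cW_K$. As $n\geq2$, we have $\Hom(C,W)=\Ext^1(C,W)=0$, whence $\Hom(C,B)=\Hom(C,C')$.
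\end{proof}

For a commutative $k$-algebra $R$ and $x\in X(R)$, let $\cO_x\in\Dw(X_R)$ be the structure sheaf of the graph of $x$, and put
\[
M(x)=q_R(\cO_x)[-1]\in\Dw(\Lambda_R).
\]
This construction commutes with base change. When $R$ is a field, $M(x)$ is a module placed in degree $0$, by Lemma~\ref{lem points}~ii). It is zero if $x$ is not good, and it is non-zero if $x$ is good and $n\geq2$.

\begin{lemma}\label{lem lattice}
Let $R\supset k$ be a discrete valuation ring, with uniformizer $t$, fraction field $K$ and residue field $\kappa$. For $x\in X(R)$, the complex $M(x)$ is a finitely generated $\Lambda_R$-module without $t$-torsion. Moreover $M(x)[1/t]=M(x_K)$ and $M(x)/tM(x)=M(x_\kappa)$.
\end{lemma}

\begin{proof}
Write $H^i$ for the cohomology of $M(x)$. Since $M(x_K)$ is a module, $H^i$ is $t$-power torsion for $i\neq0$. Since $M(x_\kappa)$ is a module, $t$ is injective on $H^i$ for $i\neq1$, and surjective on $H^1$. So $H^i=0$ for $i\neq0,1$. The top cohomology of a perfect complex is finitely generated. Hence $H^1$ is killed by a power of $t$ and vanishes, and then $H^0$ is finitely generated.
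\end{proof}

Let $\eta$ be the generic point of $X$, and let $\xi$ run through the points of codimension one. Applying $M$ to the canonical maps from the spectra of the local rings, we obtain a module $M_\eta$ and lattices $M_\xi\subset M_\eta$. These data determine $\T$:

\begin{lemma}\label{lem adele}
A torsion-free object $F\in\cH$ belongs to $\cW$ if and only if the natural map
\[
M_\eta\otimes_{k(X)}F_\eta\longrightarrow\bigoplus_\xi\;(M_\eta\otimes_{k(X)}F_\eta)\big/(M_\xi\otimes_{\cO_\xi}F_\xi)
\]
is bijective.
\end{lemma}

\begin{proof}
Extend $q$ to a functor $D_{\mathrm{qc}}(X)\to D(\Lambda)$ preserving homotopy colimits. It kills every quasi-coherent sheaf vanishing at all good points, since such a sheaf is a union of coherent sheaves in $\cN$. For $x\in X(R)$ and an $R$-module $N$, it sends $x_*N$ to $M(x)\otimes^{\mathbf L}_RN[1]$. The sequence of quasi-coherent sheaves
\[
0\to F\to F_\eta\to\bigoplus_\xi F_\eta/F_\xi\to0
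\]
is exact at all good points, and $M_\xi$ is flat over $\cO_\xi$. So $q(F)$ is the cone of the map in the statement.
\end{proof}

\subsection{A criterion for torsion}

\begin{lemma}\label{lem trunc}
Let $E\in\cD_K$, and suppose that $\Hom_{\cQ_K}(P_K,E[i])=0$ for all $i<a$. Then $E\to\tau_{\geq a}E$ is an isomorphism in $\cQ_K$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that the lowest non-zero cohomology object of some $B\in\cD_K$ is in degree $b$, and that it receives no non-zero morphism from $\cW_K$. Then
\begin{equation}\label{eq lowest}
\Hom_{\cQ_K}(P_K,B[b])\neq0.
\end{equation}
Indeed, for $j\gg0$ there is a non-zero morphism $S(-jH)_K\to H^b(B)$, and hence one to $B[b]$. It cannot factor through $\bigoplus W_l[l]$: there are no non-zero morphisms $S(-jH)_K\to W_l[l]$ for $l<0$, and none $W_l[l]\to B[b]$ for $l\geq0$. So it is non-zero in $\cQ_K$, and \eqref{eq lowest} follows from Proposition~\ref{prop tilting}.

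Now let $H^b(E)$ be the lowest non-zero cohomology object of $E$, with $b<a$. By induction it is enough to show that it lies in $\cW_K$. Let $W$ be a maximal subobject of $H^b(E)$ lying in $\cW_K$, and replace $E$ by the cone of $W[-b]\to E$. Then $H^b(E)$ has no non-zero subobject in $\cW_K$, and we must show that it vanishes.

If it does not, then by \eqref{eq lowest} it receives a non-zero morphism $u$ from a simple object $S'$ of $\cW_K$. The kernel of $u$ is a non-zero proper subobject of $S'$, so it receives no non-zero morphism from $\cW_K$. The cone of $S'[-b]\to E$ is isomorphic to $E$ in $\cQ_K$, and its lowest cohomology object is $\ker u$, in degree $b-1$. This contradicts \eqref{eq lowest}.
\end{proof}

The next result is the heart of the argument.

\begin{proposition}\label{prop torsion}
Let $M\in\Dw(\Lambda_K)$ satisfy $H^i(M)=0$ for $i<0$ and $\Ext^i(M,\Lambda_K)=0$ for $i\leq1$. Then $M\simeq q_K(E)$ for some $E\in\Dw(X_K)$ whose support is not all of $X_K$.
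\end{proposition}

\begin{proof}
Write $M=q_K(E)$. By Lemma~\ref{lem trunc} we may assume that $E$ has no cohomology in negative degrees. The generic stalk of $E^\vee$ then has none in positive degrees. By \eqref{eq dual} and Proposition~\ref{prop tilting},
\[
\Hom_{\cQ_K^\vee}\big(S^\vee(-H)_K,E^\vee[i]\big)=\Hom_{\cQ_K}\big(E,S(-H)_K[i+1]\big)=0
\]
for $i<1$. So Lemma~\ref{lem trunc}, applied to $\cQ^\vee$, gives $E^\vee\simeq\tau_{\geq1}(E^\vee)$ in $\cQ_K^\vee$. The generic stalk of $\tau_{\geq1}(E^\vee)$ vanishes, and its dual is the required complex.
\end{proof}

\section{Reconstruction in dimension at least three}\label{sec main}

\subsection{Comparison of points}\label{subsec compare}

Suppose that the construction of Section~\ref{sec algebra} produces the same $k$-algebra $\Lambda$ for two varieties $X$ and $Y$, of dimensions $n$ and $m$. We distinguish the two sides by superscripts, as in $q^X$ and $M^Y$. A point $y\in Y$ is also regarded as an element of $Y(\kappa(y))$. Transcendence degrees are taken over $k$.

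\begin{proposition}\label{prop compare}
Suppose that $m\geq3$. Then $m\leq n$. If $m=n$, then for each $y\in Y$ of codimension at most one there is a good $x\in X(\kappa(y))$ with $M^Y(y)\simeq M^X(x)$.
\end{proposition}

\begin{proof}
Let $y$ have codimension $c\leq1$, and put $K=\kappa(y)$ and $M=M^Y(y)$. By Lemma~\ref{lem points}, $M$ is a non-zero module with $\End(M)=K$ and $\Ext^i(M,\Lambda_K)=0$ for $i\neq m-1$. As $m-1\geq2$, Proposition~\ref{prop torsion} gives $M\simeq q_K^X(E)$, where the support of $E$ is not all of $X_K$.

We first spread out. There are an affine open subset $V=\Spec R$ of the closure of $y$ and a perfect complex $\cE$ on $X\times V$ with generic fibre $E$, such that $q_R^X(\cE)\simeq M^Y(\iota)$ for the inclusion $\iota:V\to Y$. After shrinking $V$, the support $\Sigma$ of $\cE$ contains no fibre of $X\times V\to V$. If $v\in V$ has codimension at least two in $Y$, then $M^Y(v)=0$. So the fibre $\cE_v$ lies in $\T_{\kappa(v)}$, and hence in $\cN_{\kappa(v)}$ by \eqref{eq torsion}. In other words:
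\begin{equation}\label{eq support}
\text{if a point of $\Sigma$ has good image in $X$, it has good image in $Y$.}
\end{equation}

Since $M\neq0$, the support of $E$ contains a good point. Let $w$ be any such point, and $x$ its image in $X$. We claim that
\begin{equation}\label{eq trdeg}
\trdeg\kappa(w)\leq n-c.
\end{equation}
Suppose not. The field $\kappa(w)$ is generated by $R$ over $\kappa(x)$, and we have $\trdeg\kappa(x)\geq n-1$. So we can choose $g_1,\dots,g_{2-c}\in R$, algebraically independent over $k$, with
\[
\trdeg\kappa(x)(g_1,\dots,g_{2-c})\geq n-c+1.
\]
They define a dominant map $g:V\to\mathbb A^{2-c}$. The image under $\mathrm{id}\times g$ of the closure of $w$ contains an irreducible locally closed subset $\Sigma'\subset X\times\mathbb A^{2-c}$, of dimension at least $n-c+1$, which dominates $\mathbb A^{2-c}$. For a general $a\in k^{2-c}$, the fibre $\Sigma'_a\subset X$ has dimension at least $n-1$, so it contains a good point. A point of $\Sigma$ above this point of $\Sigma'_a$ maps into $g^{-1}(a)$, which has dimension $m-2$. This contradicts \eqref{eq support} and proves the claim.

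As $\kappa(w)\supset K$, inequality \eqref{eq trdeg} gives $m\leq n$. Suppose that $m=n$. Then every good point in the support of $E$ is closed in $X_K$. Generizations of good points are good, so these points are isolated in the support. After discarding a summand in $\cN_K$, we may therefore assume that the cohomology sheaves of $E$ have finite length and are supported at good points.

By Lemma~\ref{lem points}, the functor $q_K^X[-1]$ sends non-zero sheaves of this kind to non-zero modules. Hence $E=C[-1]$ for a single such sheaf $C$, and $\End(C)=\End(M)=K$. A sheaf of finite length with endomorphism ring $K$ is the structure sheaf of a $K$-rational point.
\end{proof}

\subsection{The reconstruction theorem}

A birational map $f:Y\dashrightarrow X$ which is an isomorphism in codimension one identifies the categories $\cH$ of $X$ and $Y$. By \ref{subsec div}, it therefore sends a divisorial subcategory $\T$ of $\Dw(X)$ to a divisorial subcategory $f^*\T$ of $\Dw(Y)$, with the same quotient.

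\begin{theorem}\label{thm main}
Let $\T\subset\Dw(X)$ and $\T'\subset\Dw(Y)$ be divisorial, and suppose that $\dim X\geq3$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $\Dw(X)/\T\simeq\Dw(Y)/\T'$ as $k$-linear triangulated categories;
\item[ii)] there are an isomorphism in codimension one $f:Y\dashrightarrow X$ and a line bundle $L$ on $Y$ such that $\T'\otimes L=f^*\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly ii) implies i). Assume i), and call the common quotient $\cQ$.

\emph{Reduction to a common algebra.} In dimension at least two, every non-zero object of $D^b(\cH)$ has non-trivial self-extensions. This follows from Lemma~\ref{lem ext} for torsion-free objects and is clear for torsion objects. So by Proposition~\ref{prop tilting}, in these dimensions a divisorial quotient has no tilting object exactly when its kernel is $\cN$. Also, $\cQ$ is not the whole derived category of a curve, since for a prime divisor $H\subset X$ the algebra $\End_\cQ(\cO_H)$ contains the field $k(H)$. It follows that $\T=\cN$ if and only if $\T'=\cN$, and that $\dim Y\geq2$ in this case. Then $X$ and $Y$ are isomorphic in codimension one by \cite[Theorem 1.4]{MP}, and we are done.

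In the remaining case choose a tilting object in the class $\cP$ of $Y$. By Proposition~\ref{prop tilting}, after composing the equivalence with a shift, it corresponds to a tilting object in the class $\cP$ of $X$. Their endomorphism algebras are isomorphic, so we are in the situation of \ref{subsec compare}. Proposition~\ref{prop compare}, with $X$ and $Y$ exchanged, gives $\dim Y\geq\dim X\geq3$. Applying it again gives $\dim Y=\dim X$.

\emph{The function field.} Let $y$ be the generic point of $Y$, and $K=k(Y)$. Proposition~\ref{prop compare} gives a good point $f\in X(K)$, that is, a rational map $f:Y\dashrightarrow X$, with $M^Y(y)\simeq M^X(f)$. Let $K_1\subset K$ be the residue field of its image. If two $k$-embeddings $\sigma,\tau$ of $K$ into a field agree on $K_1$, then base change gives $M^Y(\sigma y)\simeq M^Y(\tau y)$. So $\sigma=\tau$ by Lemma~\ref{lem points}~iii). Thus $K$ is algebraic over $K_1$, and $f$ is dominant.

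Symmetrically we get $g:X\dashrightarrow Y$. Base change along $k(X)\to K$ gives $M^Y(y)\simeq M^X(f)\simeq M^Y(g\circ f)$, so that $g\circ f$ is the identity. Hence $f$ is birational. Fix an identification $M^Y(y)=M^X(f)=:M$.

\emph{The divisors.} Let $\xi\in Y$ have codimension one, with local ring $R$ and uniformizer $t$. By properness $f$ extends to $f_R\in X(R)$; let $\bar f\in X(\kappa(\xi))$ be its reduction. By Lemma~\ref{lem lattice}, $A=M^Y_\xi$ and $B=M^X(f_R)$ are finitely generated $\Lambda_R$-submodules of $M$, and each spans $M$ over $K$. So $t^bB\subset A\subset t^{-b}B$ for some $b$. As $A/tA=M^Y(\xi)\neq0$, there is a largest integer $a=a(\xi)$ with $A\subset t^aB$. We obtain a non-zero morphism
\[
M^Y(\xi)=A/tA\longrightarrow t^aB/t^{a+1}B\simeq M^X(\bar f).
\]
In particular $\bar f$ is good, so $f$ contracts no divisor. The same holds for $g$, and therefore $f$ is an isomorphism in codimension one.

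\emph{The subcategory.} By Proposition~\ref{prop compare}, the source of the displayed morphism is also of the form $M^X(x)$, for a good rational point $x$. So the morphism is an isomorphism, by Lemma~\ref{lem points}~iii). The module $t^aB/A$ is then divisible by $t$ and killed by a power of $t$, hence zero. Identifying the points of codimension one of $X$ and $Y$, we have shown that
\[
M_\xi^Y=\mathfrak m_\xi^{a(\xi)}M_\xi^X.
\]
Our identification $M^Y(y)=M^X(f)$ spreads out over a dense open subset of $Y$, so $a(\xi)=0$ for almost all $\xi$. Let $L\subset K$ be the line bundle with stalks $\mathfrak m_\xi^{a(\xi)}$. For every torsion-free $F$ we then have $M_\xi^Y\otimes F_\xi=M_\xi^X\otimes(F\otimes L)_\xi$ inside $M\otimes F_y$. By Lemma~\ref{lem adele}, $F$ lies in $\T'$ if and only if $F\otimes L$ lies in $f^*\T$.
\end{proof}

An isomorphism in codimension one preserves the Picard group, the canonical class, and the section rings of all line bundles. This gives:

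\begin{corollary}
Suppose that $X$ and $Y$ have a common divisorial quotient and that $\dim X\geq3$. Then $X\simeq Y$ if $X$ has Picard number one, or if both varieties are Fano, or if both have ample canonical bundle.
\end{corollary}

\section{Reconstruction of curves and surfaces}\label{sec low}

In this section $k=\mathbb C$ and $n=\dim X\leq2$. We take $\T$ to be divisorial if $n=2$, and any proper thick subcategory if $n=1$. On a curve, a thick subcategory containing a skyscraper sheaf and a non-zero bundle is everything, as in the proof of Proposition~\ref{prop tilting}. So a proper one is either divisorial or generated by skyscraper sheaves (cf.~\cite{EL}). In all cases, $\T/\cN$ is generated by a set of objects of $\cH$ satisfying \eqref{eq brick}.

We now work with dg categories up to Morita equivalence. Put $\cC=\Dw(X)$ and $\cQ=\cC/\T$, and let $\cS\subset\cD$ be the full dg subcategory on this generating set.

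\subsection{Homotopy $K$-theory of the quotient}

We use the following properties of the homotopy $K$-theory $\KH$ of dg categories \cite{Weibel,Tabuada}. It is Morita invariant, commutes with filtered colimits, and takes dg quotients to long exact sequences. It is unchanged by $\cB\mapsto\cB[t]$ and by $\cB\mapsto\cB\op$. It agrees with $K$-theory on smooth quasi-projective schemes, where it vanishes in negative degrees.

\begin{lemma}\label{lem KH}
For each small dg category $\cB$, the objects $S$ of $\cS$ induce an isomorphism $\bigoplus_S\KH_*(\cB)\to\KH_*(\cB\otimes\cS)$. The same holds for $\cS\op$.
\end{lemma}

\begin{proof}
The cohomology of $\cS$ lies in degrees $0$ and $1$, and the identities span degree $0$. In a strictly unital minimal model, any operation on arguments of degree $1$ lands in degree $2$ and so vanishes. Hence $\cS$ is formal, as in \cite{EL}, and we may replace it by its cohomology. Multiplying morphisms of degree $1$ by $t$ gives a functor $\cS\to\cS[t]$. It is a homotopy between the identity and the projection to degree $0$.
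\end{proof}

For a variety $Y$, identify $\Dw(Y)\op\otimes\cC$ with $\Dw(Y\times X)$ and with the category of dg functors $\Dw(Y)\to\cC$, as in \cite{Toen}. The object $(a,b)$ corresponds to the functor $\operatorname{RHom}(a,-)\otimes b$.

\begin{lemma}\label{lem corr}
Let $Y$ be a variety or a point.
\begin{enumerate}
\item[i)] The map $K_0(Y\times X)\to\KH_0(\Dw(Y)\op\otimes\cQ)$ is surjective.
\item[ii)] Every element of the kernel of $K_0(X\times X)\to\KH_0(\cQ\op\otimes\cQ)$ is a sum of external products.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The group $\KH_0(\Dw(Y)\op\otimes\cD)$ is the colimit of the groups $K_0(Y\times U)$ for $U$ big, so it is a quotient of $K_0(Y\times X)$. It surjects onto $\KH_0(\Dw(Y)\op\otimes\cQ)$, because $\KH_{-1}(\Dw(Y)\op\otimes\cS)=0$ by Lemma~\ref{lem KH}.

ii) Factor the map as
\[
K_0(X\times X)\to\KH_0(\cD\op\otimes\cD)\to\KH_0(\cD\op\otimes\cQ)\to\KH_0(\cQ\op\otimes\cQ).
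\]
Since $n\leq2$, the kernel of the first arrow is generated by sheaves on subvarieties $\{x\}\times X$ and $X\times\{x\}$, and these are external products. By Lemma~\ref{lem KH}, the other two kernels are generated by the products of the objects $S$ with classes in $\KH_0(\cD\op)$ and in $\KH_0(\cQ)$. Both groups are quotients of $K_0(X)$, by the proof of i). So these two kernels consist of images of sums of external products, which proves the claim.
\end{proof}

\subsection{The transcendental lattice}

Let $H^n\tr(X)$ be the smallest primitive Hodge substructure of $H^n(X,\mathbb Z)/\mathrm{torsion}$ whose complexification contains $H^{n,0}(X)$. We equip it with the cup product form. For a curve it is all of $H^1(X,\mathbb Z)$. Two morphisms of Hodge structures that agree on $H^{n,0}$ agree on $H^n\tr$.

Let $Y$ also have dimension $n$, and let $\Phi:\Dw(Y)\to\Dw(X)$ have kernel $\cE$. The K\"unneth component of $\mathrm{ch}_n(\cE)$ in $H^n(Y)\otimes H^n(X)$ is integral. For $n=2$ this follows from $\mathrm{ch}_2=c_1^2/2-c_2$, since the square of an integral class in $H^1\otimes H^1$ is divisible by $2$. So this component induces a morphism of Hodge structures
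\[
\Phi_*:H^n\tr(Y)\to H^n\tr(X).
\]

On $H^{n,0}$ it agrees with the cohomological Fourier--Mukai transform \cite[Chapter 5]{HuyBook}. Hence $\Phi\mapsto\Phi_*$ respects identities and composition, and external products act as zero. The right adjoint $\Phi^R$ has kernel $\cE^\vee\otimes\omega_Y[n]$. Its class $\mathrm{ch}_n$ differs from $\mathrm{ch}_n(\cE)$ by a multiple of $c_1(\omega_Y)$, which acts as zero on $H^{n,0}(X)$. Therefore $\Phi^R_*$ is adjoint to $\Phi_*$ for the cup product forms.

\begin{theorem}\label{thm lattice}
Let $X$ and $\T$ be as above, and let $Y$ be a variety of the same dimension $n\leq 2$. If $\Dw(X)/\T$ is equivalent, as a triangulated category, to any Verdier quotient of $\Dw(Y)$, then $H^n\tr(X)$ is Hodge isometric to an orthogonal direct summand of $H^n\tr(Y)$.

In particular, two surfaces with a common divisorial quotient have Hodge isometric transcendental lattices.
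\end{theorem}

\begin{proof}
If $\T=\cN$, pass on both sides to the further quotient by $\cO_X$. We may thus assume that $\cQ$ has a tilting object: use Proposition~\ref{prop tilting}, or take $\cO_X$ if $X$ is a curve and $\T$ contains a skyscraper sheaf. Both dg quotients are then Morita equivalent to the endomorphism algebra of this object. So we have dg quotient functors $q:\cC\to\cQ$ and $q':\cC'\to\cQ$, where $\cC'=\Dw(Y)$.

Let $\delta$ and $\delta'$ be the diagonal bimodules of $\cC$ and $\cC'$. Restriction of modules along a dg quotient functor is fully faithful, so extension of scalars takes each of them to the diagonal bimodule of $\cQ$. Thus
\begin{equation}\label{eq diag}
(q\op\otimes q)(\delta)\simeq({q'}\op\otimes q')(\delta').
\end{equation}

By Lemma~\ref{lem corr}~i) there is a dg functor $\Phi:\cC'\to\cC$ such that $G_1=q\Phi$ and $G_2=q'$ satisfy
\[
[(1\otimes G_1)\delta']=[(1\otimes G_2)\delta']\quad\text{in }\KH_0({\cC'}\op\otimes\cQ).
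\]
For any dg category $\cB$, every perfect object $z$ over $\cB\otimes\cC'$ has the form $(A\otimes1)\delta'$ for a functor $A:{\cC'}\op\to\cB$, because $\cC'$ is smooth and proper. Hence $[(1\otimes G_1)z]=[(1\otimes G_2)z]$ for all such $z$. Passing to opposite categories, the analogous statement holds for $G_1\op$ and $G_2\op$. Changing one factor at a time, we get
\[
[(G_1\op\otimes G_1)\delta']=[(G_1\op\otimes G_2)\delta']=[(G_2\op\otimes G_2)\delta']
\]
in $\KH_0(\cQ\op\otimes\cQ)$. By \eqref{eq diag} and Lemma~\ref{lem corr}~ii), the class
\[
[(\Phi\op\otimes\Phi)\delta']-[\delta]\in K_0(X\times X)
\]
is a sum of external products. Now $(\Phi\op\otimes\Phi)\delta'$ is the kernel of $\Phi\Phi^R$. So $\Phi_*\Phi^R_*$ is the identity of $H^n\tr(X)$. By adjointness, $\Phi_*^R$ is an isometric embedding, and $H^n\tr(Y)$ is the orthogonal sum of its image and the kernel of $\Phi_*$. The last assertion follows by symmetry.
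\end{proof}

\subsection{Torelli theorems}

\begin{theorem}\label{thm curves}
Let $X$ and $Y$ be complex curves. If a non-zero Verdier quotient of $\Dw(X)$ is equivalent to a Verdier quotient of $\Dw(Y)$, then $X\simeq Y$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm lattice} applies in both directions. So the principally polarized Jacobians are isomorphic, and we conclude by the classical Torelli theorem.
\end{proof}

\begin{theorem}\label{thm K3}
Two complex K3 surfaces have a common divisorial quotient if and only if they are derived equivalent.
\end{theorem}

\begin{proof}
K3 surfaces with Hodge isometric transcendental lattices are derived equivalent \cite{Orlov}. So one implication follows from Theorem~\ref{thm lattice}.

Conversely, let $X$ and $Y$ be derived equivalent and not isomorphic. By \cite[Proposition 4.1]{Huy}, $Y$ is a fine moduli space of slope stable vector bundles on $X$. The universal bundle gives an equivalence $\Phi:\Dw(Y)\to\Dw(X)$ such that both $\Phi$ and $\Phi^{-1}$ take skyscraper sheaves to shifts of vector bundles. Each of these two families of bundles satisfies \eqref{eq brick}, since the skyscraper sheaves do. Let $\T$ be generated by all $\cO_x$ and all $\Phi(\cO_y)$, for closed points $x\in X$ and $y\in Y$. By \ref{subsec div}, both $\T$ and $\Phi^{-1}(\T)$ are divisorial, and $\Phi$ identifies their quotients.
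\end{proof}

There are derived equivalent K3 surfaces which are not isomorphic, and hence not birational (see \cite{HuyBook}). So the hypothesis $\dim X\geq3$ in Theorem~\ref{thm main} cannot be lowered.

\end{document}
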